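\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The moduli space of \'etale double covers of genus 5 curves is
  dominated by the space of $5\times 5$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof that the Prym moduli space $\cR_5$ is
  unirational in every characteristic other than~$2$. A general
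  $5\times5$ matrix $A$ defines a canonical curve
  $x\cdot x=x\cdot Ax=Ax\cdot Ax=0$ with a natural \'etale double
  cover, and a Vandermonde determinant shows that this cover has
  general moduli.
\end{abstract}

\section{Introduction}\label{intro}

Let $\KK$ be an algebraically closed field in which $2\neq0$. A
connected \'etale double cover of a smooth projective curve $C$ over
$\KK$ corresponds to a line bundle of order exactly~$2$ on $C$. For
curves of genus $g\ge2$ such covers have a coarse moduli space
$\cR_g$. Like $\cM_g$, to which it maps with finite fibres, it is
irreducible of dimension $3g-3$: see \cite[\S5]{DM} and
\cite[\S6]{Beauville}.

The unirationality of $\cR_5$ was proved by Izadi, Lo~Giudice and
Sankaran~\cite{ILS}, using the conic bundles attached to quartic
surfaces with six nodes. They obtain dominance either from
Brill--Noether theory and a reconstruction of the quartic, or by a
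machine computation. The result also follows from independent work of
Verra~\cite{Verra1} on the universal abelian fourfold, which uses
Prym--Brill--Noether theory and K3 surfaces with a Nikulin involution.
Farkas and Verra~\cite{FV1} later obtained it from the moduli of
Nikulin surfaces. They also gave a short proof for $\cR_6$
in~\cite{FV2}, based on symmetric determinantal representations of
nodal plane sextics. For a survey see~\cite{Verra2}.

Here we prove that $\cR_5$ is unirational (Theorem~\ref{main}) by
writing down equations. The argument needs no Brill--Noether theory,
singular models, K3 surfaces or computer. Beyond the facts in the first
paragraph, on which \cite{ILS} also relies, it uses only linear algebra
and textbook algebraic geometry.

The construction is as follows. Write $x\cdot y=\sum_{i=0}^4x_iy_i$ for
$x,y\in\KK^5$. To a matrix $A\in\Mat_5(\KK)$ we attach the subscheme
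\begin{equation}\label{CA}
C_A=\{x\cdot x=x\cdot Ax=Ax\cdot Ax=0\}\subset\PP^4,
\end{equation}
which in general is a canonical curve of genus~$5$. The equations say
that the line joining $x$ to $Ax$ lies on the quadric
$Q=\{x\cdot x=0\}$. The lines on $Q$ form a $\PP^3$, on which the
Pl\"ucker coordinates are quadratic forms. But the Pl\"ucker
coordinates of $x\wedge Ax$ are also quadratic in $x$. So
$\cO_{C_A}(2)$ has two square roots, and their difference gives the
double cover.

We must check that the general $C_A$ is smooth, that its cover is
connected, and that it is general in $\cM_5$. All three checks can be
made at one diagonal matrix. The first two are in
Section~\ref{covers} and the third is in Section~\ref{moduli}.

Two steps in our strategy come from \cite[Sections~3 and~5]{ILS}: the
reduction from $\cR_5$ to $\cM_5$, and the test for dominance by a
tangent space calculation in the space of triples of quadrics. The
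description of the lines on $Q$ is classical, and is applied to Nikulin
surfaces of genus~$6$ in~\cite{FV1}. For diagonal $A$ the curves $C_A$
are Humbert's curves; see Edge~\cite{Edge} and, for their relation to
Prym varieties, Varley~\cite{Varley}. We were led to~\eqref{CA} by
considering involutions on Mukai's model~\cite{Mukai} for curves of
genus~$9$, although that model plays no part in the proof. We know of
no earlier use of the family~\eqref{CA} to parametrise~$\cR_5$.

\section{Lines on a quadric and double covers}\label{covers}

We include a proof of the following classical fact, to make it clear
that it holds over $\KK$.

\begin{lemma}\label{lines}
  Let $F\subset\PP^9$ be the reduced variety of lines on $Q$, in its
  Pl\"ucker embedding. There is an isomorphism $F\cong\PP^3$ under
  which $\cO_F(1)$ corresponds to $\cO_{\PP^3}(2)$.
\end{lemma}

\begin{proof}
  By Witt's theorem $\mathrm{O}(5)=\{\pm1\}\times\SO(5)$ acts
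  transitively on $F$. Hence so does the connected group $\SO(5)$, and
  $F$ is irreducible. Choose coordinates in which $Q$ is
  $z_0^2=z_1z_3+z_2z_4$. The lines on $Q$ whose Pl\"ucker coordinate
  $p_{12}$ is nonzero are the row spaces of the matrices
  \[
  \begin{pmatrix}
    a&1&0&a^2&ab+c\\
    b&0&1&ab-c&b^2
  \end{pmatrix},\qquad (a,b,c)\in\KK^3.
  \]
  Up to sign, the ten $2\times2$ minors are
  \[
  1,\quad a,\quad b,\quad a^2,\quad b^2,\quad c^2,\quad ac,\quad
  bc,\quad ab+c,\quad ab-c.
  \]
  They form a basis of the polynomials of degree at most~$2$ in
  $a,b,c$. So $F$, being the closure of this open subset, is a
  quadratic Veronese image of~$\PP^3$.
\end{proof}

Let $U\subset\Mat_5(\KK)$ be the set of those $A$ such that, at every
point $x$ of $C_A$, the Jacobian matrix of the equations~\eqref{CA} has
rank~$3$ and $x\wedge Ax\neq0$. It is open, because its complement is
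the projection of a closed subset of $\Mat_5(\KK)\times\PP^4$. The
equations define a family $\cC\subset U\times\PP^4$ that is smooth
over~$U$. Its fibres are complete intersections of three quadrics, so
they are connected canonical curves of genus~$5$.

The ten coordinates of $x\wedge Ax$ are sections of $\cO_\cC(2)$
without common zeros, and the morphism $\cC\to\PP^9$ that they define
takes values in $F$. Since $\cC$ is reduced, Lemma~\ref{lines} gives a
morphism $\varphi\colon\cC\to\PP^3$ with
$\varphi^*\cO_{\PP^3}(2)\cong\cO_\cC(2)$. Therefore
\begin{equation}\label{L}
\cL=\varphi^*\cO_{\PP^3}(1)\otimes\cO_\cC(-1)
\qquad\text{satisfies}\qquad \cL^{\otimes2}\cong\cO_\cC.
\end{equation}
We write $\cL_A$ for the restriction of $\cL$ to $C_A$.

From now on we fix a diagonal matrix $D$ with distinct diagonal entries
$a_0,\dots,a_4$. The equations of $C_D$ are
\[
H_k=\sum_{i=0}^4a_i^kx_i^2=0,\qquad k=0,1,2.
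\]

\begin{proposition}\label{diagonal}
  The matrix $D$ lies in $U$, and $\cL_D$ is nontrivial.
\end{proposition}

\begin{proof}
  Any three of the vectors $(1,a_i,a_i^2)$ are linearly independent.
  So a point $x$ of $C_D$ has at least four nonzero coordinates, and it
  follows that $x$, $Dx$ and $D^2x$ are linearly independent. Up to a
  factor~$2$ these are the rows of the Jacobian matrix. Both conditions
  defining $U$ therefore hold.

  Suppose that $\cL_D$ is trivial. Then $\varphi|_{C_D}$ is given by
  four sections of $\cO_{C_D}(1)$, that is, by four linear forms
  $\ell_0,\dots,\ell_3$ in $x$. By the definition of $\varphi$, each
  coordinate $(a_j-a_i)x_ix_j$ of $x\wedge Dx$ agrees on $C_D$ with a
  quadratic form in the $\ell_k$. (Here we use that an automorphism of
  $\cO_{C_D}(2)$ is a constant.) The quadratic forms vanishing on $C_D$
  make up the space $N=\langle H_0,H_1,H_2\rangle$, so
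  \[
  x_ix_j\in\KK[\ell_0,\dots,\ell_3]+N\qquad\text{for all }i\neq j.
  \]
  Let $c\in\KK^5$ be a nonzero vector on which the four forms $\ell_k$
  vanish. The derivation $\partial=\sum c_m\,\partial/\partial x_m$
  kills $\KK[\ell_0,\dots,\ell_3]$, and hence
  \[
  c_ix_j+c_jx_i\in\partial N\qquad\text{for all }i\neq j.
  \]
  Fix $i$ with $c_i\neq0$. The four choices of $j$ give four linearly
  independent elements of $\partial N$, which is impossible because
  $\dim N=3$.
\end{proof}

\begin{corollary}\label{map}
  There is an open subset $U_0\subset\Mat_5(\KK)$, containing $D$, on
  which $A\mapsto(C_A,\cL_A)$ defines a morphism
  $\varrho\colon U_0\to\cR_5$.
\end{corollary}

\begin{proof}
  A line bundle of degree~$0$ is nontrivial exactly when it has no
  nonzero section. By semicontinuity the set $U_0$ of those $A\in U$
  with $\cL_A$ nontrivial is open, and it contains $D$ by
  Proposition~\ref{diagonal}. By~\eqref{L},
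  $\Spec(\cO_\cC\oplus\cL)\to\cC$ restricts over $U_0$ to a family of
  connected \'etale double covers, and $\varrho$ is its classifying
  map.
\end{proof}

\section{Moduli of the curves $C_A$}\label{moduli}

Let $\theta\colon U_0\to\cM_5$ be the morphism $A\mapsto C_A$. To see
that it is dominant, we show that a general triple of quadrics can be
put in the form~\eqref{CA} by changing coordinates and taking linear
combinations. Let $R_2$ be the $15$-dimensional space of quadratic
forms in $x_0,\dots,x_4$, and define
\begin{align*}
\Psi\colon\Mat_3(\KK)\times\Mat_5(\KK)\times\Mat_5(\KK)
  &\longrightarrow R_2^{\oplus3}=R_2\otimes\KK^3,\\
(M,B,A)&\longmapsto M\,(Bx\cdot Bx,\ Bx\cdot Ax,\ Ax\cdot Ax),
\end{align*}
where $M$ acts on the factor $\KK^3$.

\begin{proposition}\label{differential}
  The differential of $\Psi$ at $(I,I,D)$ is surjective. In particular
  $\Psi$ is dominant.
\end{proposition}

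\begin{proof}
  Let $T$ be the image of the differential. The partial derivatives
  with respect to the $(i,j)$ entries of $B$ and of $A$ are
  \[
  x_ix_j\,(2,a_i,0)\qquad\text{and}\qquad x_ix_j\,(0,1,2a_i).
  \]
  The vectors $(2,a_i,0)$ and $(0,1,2a_i)$ span the kernel of the
  linear form
  \[
  \lambda_i(v_0,v_1,v_2)=a_i^2v_0-2a_iv_1+v_2.
  \]
  Thus $T$ contains $x_ix_j\otimes\ker\lambda_i$ for all $i$ and $j$.
  If $i\neq j$, the planes $\ker\lambda_i$ and $\ker\lambda_j$ are
  distinct, so $T$ contains all of $x_ix_j\otimes\KK^3$. Hence $T$
  contains the kernel of
  \[
  \lambda\colon R_2\otimes\KK^3\longrightarrow\KK^5,\qquad
  \sum_{i\le j}x_ix_j\otimes w_{ij}\longmapsto
  \big(\lambda_0(w_{00}),\dots,\lambda_4(w_{44})\big),
  \]
  and it remains to show that $\lambda(T)=\KK^5$. Among the partial
  derivatives with respect to the entries of $M$ are
  \[
  (0,0,H_0),\quad(0,0,H_1),\quad(H_0,0,0),\quad(H_1,0,0),\quad(H_2,0,0).
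  \]
  Their images under $\lambda$ are $(a_0^k,\dots,a_4^k)$ for
  $k=0,1,2,3,4$ respectively. These are the rows of an invertible
  Vandermonde matrix.

  A morphism of affine spaces is smooth, hence open, near a point where
  its differential is surjective. So $\Psi$ is dominant.
\end{proof}

\begin{corollary}\label{dominant}
  The morphism $\theta\colon U_0\to\cM_5$ has dense image.
\end{corollary}

\begin{proof}
  Let $V\subset R_2^{\oplus3}$ be the open set of triples that define
  smooth complete intersection curves, and let $\mu\colon V\to\cM_5$ be
  the classifying map. Isomorphic canonical curves are projectively
  equivalent, so the nonempty fibres of $\mu$ are the orbits of
  $\GL(3)\times\GL(5)$. A one-dimensional group of scalars acts
  trivially, so these orbits have dimension at most $9+25-1=33$. As
  $\dim V-33=12$, the map $\mu$ is dominant.

  Let $W$ be the set of $(M,B,A)$ with $M$ and $B$ invertible and
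  $AB^{-1}\in U_0$. It is open and contains $(I,I,D)$. For
  $(M,B,A)\in W$, the substitution $y=Bx$ identifies the curve defined
  by $\Psi(M,B,A)$ with $C_{AB^{-1}}$. Thus $\Psi(W)\subset V$ and
  $\mu(\Psi(W))\subset\theta(U_0)$. By Proposition~\ref{differential}
  the set $\Psi(W)$ is dense in $V$, so $\theta(U_0)$ is dense
  in~$\cM_5$.
\end{proof}

\section{Conclusions}\label{conclusions}

It remains only to pass from $\cM_5$ to $\cR_5$.

\begin{theorem}\label{main}
  Over any algebraically closed field of characteristic other than~$2$,
  the morphism $\varrho\colon U_0\to\cR_5$ is dominant, and $\cR_5$ is
  therefore unirational.
\end{theorem}

\begin{proof}
  The map $\theta$ is the composite of $\varrho$ with the forgetful map
  $\cR_5\to\cM_5$. By Corollary~\ref{dominant}, the closure of
  $\varrho(U_0)$ has dimension at least~$12$. Since $\cR_5$ is
  irreducible of dimension~$12$, this closure is $\cR_5$. Finally,
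  $U_0$ is a nonempty open subset of the affine space $\Mat_5(\KK)$.
\end{proof}

The Prym map from $\cR_5$ to the moduli space $\cA_4$ of principally
polarised abelian fourfolds is dominant \cite[\S6]{Beauville}. So, as
in~\cite{ILS}, we recover the theorem of Clemens~\cite{Clemens} that
$\cA_4$ is unirational, here in an explicit form.

\begin{corollary}\label{A4}
  A general principally polarised abelian fourfold is the Prym variety
  of $(C_A,\cL_A)$ for some $5\times5$ matrix $A$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{Beauville} A.~Beauville, Prym varieties and the Schottky
  problem. \emph{Invent. Math.} \textbf{41} (1977), 149--196.

\bibitem{Clemens} C.H.~Clemens, Double solids. \emph{Adv. Math.}
  \textbf{47} (1983), 107--230.

\bibitem{DM} P.~Deligne and D.~Mumford, The irreducibility of the space
  of curves of given genus. \emph{Publ. Math. IH\'ES} \textbf{36}
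  (1969), 75--109.

\bibitem{Edge} W.L.~Edge, Humbert's plane sextics of genus~5.
  \emph{Proc. Cambridge Philos. Soc.} \textbf{47} (1951), 483--495.

\bibitem{FV1} G.~Farkas and A.~Verra, Moduli of theta-characteristics
  via Nikulin surfaces. \emph{Math. Ann.} \textbf{354} (2012),
  465--496. arXiv:1104.0273.

\bibitem{FV2} G.~Farkas and A.~Verra, The universal abelian variety
  over $\cA_5$. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{49}
  (2016), 521--542. arXiv:1402.0539.

\bibitem{ILS} E.~Izadi, M.~Lo~Giudice and G.K.~Sankaran, The moduli
  space of \'etale double covers of genus~5 curves is unirational.
  \emph{Pacific J. Math.} \textbf{239} (2009), 39--52. arXiv:0802.0853.

\bibitem{Mukai} S.~Mukai, Curves and symmetric spaces, II. \emph{Ann.
  of Math.} \textbf{172} (2010), 1539--1558.

\bibitem{Varley} R.~Varley, Weddle's surfaces, Humbert's curves, and a
  certain 4-dimensional abelian variety. \emph{Amer. J. Math.}
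  \textbf{108} (1986), 931--951.

\bibitem{Verra1} A.~Verra, On the universal principally polarized
  abelian variety of dimension~4. In \emph{Curves and abelian
  varieties}, Contemp. Math. \textbf{465}, Amer. Math. Soc., 2008.
  arXiv:0711.3890.

\bibitem{Verra2} A.~Verra, Rational parametrizations of moduli spaces
  of curves. In \emph{Handbook of moduli}, Vol.~III, International
  Press, 2013. arXiv:1112.6095.

\end{thebibliography}

\end{document}
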